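# Exact scaling and red shift of the optical conductivity of Mn doped GaAs in the V-J model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optical conductivity of the V-J model of (Ga,Mn)As is studied analytically, in the thermodynamic limit and with no approximation on the disorder. The Mn potential of this model lies close to the threshold for binding a hole. We prove that near this threshold, for small Mn concentration $x$ and any number of holes per Mn, the spectrum converges to a universal function of $\omega/x^{2/3}$. For strong compensation we obtain the spectrum in closed form and show that it exhausts the sum rule. The hole density $p$ and the concentration $x$ then enter the line shape only through $p/x^2$. At threshold the whole absorption band moves as $(x^2/p)^{2/3}$. It shifts to the red when holes are added, and to the blue when Mn is added at fixed compensation. These two trends, often regarded as conflicting, thus follow from one law. The results are limit theorems, and their extrapolation to 5% doped samples is discussed.

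---

Mn doped GaAs is the reference material of semiconductor spintronics. Its infrared spectrum, with a broad peak near 200 meV, is a principal probe of the holes that carry the ferromagnetism. Burch et al. found that this peak moves to the red as the carrier density grows [1], whereas a weakly perturbed valence band gives a blue shift [2]. Jungwirth et al. later reported a prevailing blue shift with Mn concentration in optimized samples [3]. Chapler et al. saw a systematic red shift when compensation is reduced, but no single trend with Mn concentration [4]. Are these trends compatible? Which combination of the hole density $p$ and the Mn concentration $x$ fixes the position of the peak?

Non perturbative theories have addressed these questions numerically. Bouzerar and Bouzerar obtained the red shift by diagonalizing the V-J model on finite lattices at $x=0.05$ [5]. Moca et al. obtained it from an effective impurity band Hamiltonian [6]. Multiband calculations give trends that depend on the regime [7,8]. To our knowledge there is neither a formula for the shift nor a proof that it occurs in the infinite system. The purpose of this paper is to supply both in a controlled limit.

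We use several known ingredients. The role of close impurity pairs goes back to Lifshitz [9]. Kaminaga, Mine and Nakano constructed the Hamiltonian with Poisson distributed point scatterers [10] and derived the tail of its density of states from pairs [11]. Photoionization of one and of two zero-range centers is also known [12,13]. What is new is the scaling limit of the lattice conductivity at all fillings, the proof that pairs carry the entire spectrum at low filling, and the resulting law for the shift.

As in Ref. [5], we work at $T=0$ with aligned Mn spins and non-interacting holes. Lengths are in lattice spacings, energies are in units of the hopping $t\approx0.7$ eV, and $\hbar=1$. With hole energies counted from the band edge, the majority spin sector is

$$H=H_0-U\sum_{y\in Y}|y\rangle\langle y|,\qquad H_0=2\sum_{i=1}^3(1-\cos k_i).\tag{1}$$

Each site of $\mathbb Z^3$ belongs to the Mn set $Y$ independently with probability $x$, and $U=V+JS/2$. The minority sector has coupling $V-JS/2$, which we take non-positive, as in Ref. [5]. To account for the three p-d orbitals, the one band density is $\bar p=p/3$ and the conductivity is multiplied by 3.

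Let us locate the parameters. One impurity binds a hole when $U>U_c\approx3.957$, where $1/U_c=(2\pi)^{-3}\int d^3k/H_0(k)$. The scattering length $a$ is defined by

$$1/a=4\pi\,(1/U_c-1/U).$$

For large positive $a$ the binding energy is $E_b\simeq a^{-2}$. We call $1/a=0$ resonance. The values $V=1.8$ and $JS=4.3$ of Ref. [5], with carrier spin 1/2, give $U=3.95$, within 0.2% of resonance. If $U$ is instead adjusted to $E_b=110$ meV, then $a\approx2.5$. In both cases $|a|$ is at least comparable to the Mn spacing, which is 2.7 at $x=0.05$.

We write the Kubo formula directly in infinite volume [14]. Let $X$ be the first coordinate, $j=i[H,X]$ the current, and $\tau$ the averaged trace per unit volume. A positive symmetric measure $M$ is defined by

$$\tau\big(f_1(H)\,j\,f_2(H)\,j\big)=\int f_1(E)f_2(E')\,dM .$$

The integrated density of states $N(E)$ is continuous [15], and $\bar p$ fixes the Fermi level $\mu$. The regular conductivity is $\sigma(\omega)d\omega=3\sigma_0\Sigma(d\omega)$, with $\sigma_0=21540\ \Omega^{-1}\mathrm{cm}^{-1}$ and

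$$\int\varphi\,d\Sigma=\sum_{\rm spin}\int_{E\le\mu<E'}\frac{\varphi(E'-E)}{E'-E}\,dM .\tag{2}$$

For smooth $f$, the identity $\tau(j[f(H),X])=-\tau([j,X]f(H))$ gives

$$\int\frac{f(E)-f(E')}{E'-E}\,dM=2\,\tau\big(f(H)\cos k_1\big).\tag{3}$$

Let $f$ decrease to the Fermi step. By Fatou's lemma, the total weight $|\Sigma|$ is at most the spin sum of $\tau(1_{H\le\mu}\cos k_1)$. The difference is the Drude weight $D$. Hence

$$D\ge0,\qquad D+|\Sigma|\le\bar p.\tag{4}$$

We can now state the results. For $Y\subset\mathbb R^3$, let $H_Y$ be $-\Delta$ with the condition $\psi\simeq c_y(1/|\mathbf r-y|-\alpha)$ near each $y\in Y$. If $Y$ is a Poisson set, then almost surely $H_Y$ is self-adjoint and the functions of bounded support in its domain form a core [10].

**Theorem 1 (all fillings).** *Let $x\to0$ with $\bar p/x\to\nu\in(0,\infty)$ and $1/(ax^{1/3})\to\xi\in\mathbb R$. There is a nonzero measure $F_{\xi,\nu}$ such that*

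$$\frac1x\int\varphi(\omega/x^{2/3})\,\Sigma(d\omega)\to\int\varphi\,dF_{\xi,\nu}$$

*for every continuous $\varphi$ with compact support in $(0,\infty)$. It is the Kubo measure of $H_Y$ for a Poisson set of unit density and $\alpha=\xi$.*

In terms of densities, $\sigma(\omega)\simeq3\sigma_0x^{1/3}F_{\xi,\nu}(\omega/x^{2/3})$. At resonance and fixed $p/x$, every spectral feature therefore moves to the blue as $x^{2/3}$ and grows as $x^{1/3}$. This includes optimally annealed and overdoped samples.

The second result involves two centers at distance $R$. Their bonding level is $-\kappa^2$, where $s=\kappa R>0$ solves $s-e^{-s}=\alpha R$. Put $g_q(R)=e^{-qR}/R$ and $A=\kappa/(1+e^{-s})$. Define a measure $\Sigma_R$ whose density for $\omega>\kappa^2$, with $u=R\sqrt{\omega-\kappa^2}$, is

$$\Sigma_R(\omega)=\frac{8A\,B(u)}{3\pi R^3\omega^3},\qquad B(u)=u^3+u^2\sin u+\operatorname{Im}\frac{\big[(1-iu)e^{iu}-(1+s)e^{-s}\big]^2}{e^{iu}-iu-\alpha R}.\tag{5}$$

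If $\alpha R>1$ there is also an antibonding level $-\kappa_-^2$, with $\kappa_-+g_{\kappa_-}=\alpha$. Then $\Sigma_R$ contains in addition a line at $\omega_-=\kappa^2-\kappa_-^2$, of weight

$$\frac{16A\kappa_-\,(g'_\kappa-g'_{\kappa_-})^2}{3\,(1-e^{-\kappa_-R})\,\omega_-^3},\tag{6}$$

where the prime denotes $\partial_R$.

**Theorem 2 (strong compensation).** *Set $R_*=(p/2\pi x^2)^{1/3}$. Let $p/x\to0$ and $R_*\to\infty$, with $R_*/a\to\alpha\in[0,\infty)$. With frequencies in units of $R_*^{-2}$, the measure $\Sigma/\bar p$ converges weakly to the probability measure*

$$3\int_0^1R^2\,\Sigma_R\,dR.\tag{7}$$

*In particular $D/\bar p\to0$.*

Let us set up the proofs. We take an integer number $\ell\to\infty$ of lattice spacings as the new unit of length. The mesh is $h=1/\ell$, the Hamiltonian is $H_h=\ell^2H$, the Mn density is $n=x\ell^3$, and $\ell/a\to\alpha$. The operators $H_0$, $X$ and the trace $\tau$ are rescaled accordingly. We write $N_h$ and $M_h$ for the rescaled quantities. Eqs. (2)–(4) keep their form, and $\Sigma$ becomes the image of $\ell^3\Sigma$ under $\omega\mapsto\ell^2\omega$.

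Lattice functions are viewed as step functions in $L^2(\mathbb R^3)$, and resolvents are extended by zero. The letters $Q,Q'$ denote unit cubes, $\|\cdot\|_2$ is the Hilbert-Schmidt norm, and

$$\|T\|_\tau^2=\tau(T^*T)=\sum_{Q'}\mathbb E\|1_QT1_{Q'}\|_2^2 .$$

Constants do not depend on $h$.

We use standard properties of the free resolvent $G^0$ at energy $-q^2$, with $\operatorname{Re}q>0$ (see, e.g., Ref. [16]). It converges in norm to the resolvent of $-\Delta$, and its kernel obeys

$$G^0(0)=\ell/U_c-q/4\pi+o(1),\qquad G^0(y)\to g_q(|y|)/4\pi .$$

The second limit holds locally uniformly for $y\ne0$, together with first difference quotients. For real $q\le1/h$ one has $0<G^0(y)\le Ce^{-cq|y|}/|y|$.

For a finite set $Y$ the full resolvent is

$$G=G^0+\sum_{y,y'\in Y}G^0|\delta_y\rangle(\Gamma^{-1})_{yy'}\langle\delta_{y'}|G^0,\qquad \Gamma_{yy'}=\frac\ell U\delta_{yy'}-G^0(y-y'),\tag{8}$$

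where $\delta_y$ is the lattice delta function. The matrix $4\pi\Gamma$ tends to $q-\alpha$ on the diagonal and to $-g_q(|y-y'|)$ elsewhere, and $G^0\delta_y$ converges in $L^2$. The limit of Eq. (8) is the resolvent formula of $H_Y$ [17], so $G$ converges in norm at non-real energies. In the minority sector the diagonal of $\Gamma$ diverges and the limit is the free resolvent.

We first derive Eqs. (5) and (6). For a lattice pair at $\pm\mathbf R/2$, the bonding state $\psi$ converges to a state with

$$|\hat\psi(\mathbf k)|^2=8\pi A\,\frac{1+\cos\mathbf k\cdot\mathbf R}{(k^2+\kappa^2)^2},$$

and $X\psi$ also converges in $L^2$. The vector $j\psi=i(H_h-E)X\psi$ is odd under inversion, so only the odd channel of Eq. (8) acts on it. In that channel $4\pi\Gamma\to q-\alpha+g_q$. Averaged over the orientation of the pair, $\langle j\psi,Gj\psi\rangle$ therefore tends to $\frac43\chi(q)$, with

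$$\chi(q)=8\pi A\int\frac{d^3k}{(2\pi)^3}\frac{k^2(1+\cos\mathbf k\cdot\mathbf R)}{(k^2+\kappa^2)^2(k^2+q^2)}+\frac{2A\,(g'_\kappa-g'_q)^2}{(q^2-\kappa^2)^2\,(q-\alpha+g_q)}.\tag{9}$$

Since $\chi\to0$ as $q\to\infty$, the Kubo measure $\Sigma_R$ of the pair satisfies

$$\frac43\chi(q)=\int\frac{\omega\,\Sigma_R(d\omega)}{\omega+q^2-\kappa^2}.$$

The imaginary part at $q=-iu/R$ gives Eq. (5), and the residue at $q=\kappa_-$ gives Eq. (6). There is no other contribution when $\alpha R\neq1$, because the denominator in $B$ has imaginary part $\sin u-u\ne0$ for $u>0$.

Two moments follow from Eq. (9) at $q=\kappa$. The Fourier transforms of $k^2/(k^2+\kappa^2)^3$ and $k^2/(k^2+\kappa^2)^4$ are

$$\frac{(3-s)e^{-s}}{32\pi\kappa}\qquad\text{and}\qquad\frac{(3+3s-s^2)e^{-s}}{192\pi\kappa^3}.$$

The two terms of $\chi(\kappa)$ are then $\frac34-\frac{s}{4(e^s+1)}$ and $\frac{s}{4(e^s+1)}$. Their contributions to $-d\chi/dq^2$ are $\frac{3+(3+3s-s^2)e^{-s}}{24\kappa^2(1+e^{-s})}$ and $\frac{s^2}{16\kappa^2}$. Thus

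$$|\Sigma_R|=1,\qquad\int\frac{\Sigma_R(d\omega)}{\omega}=\frac1{3\kappa^2}\left[\frac12+\frac{3s^2+(6s+s^2)e^{-s}}{12(1+e^{-s})}\right].\tag{10}$$

We next pass to infinitely many impurities. The rescaled potential diverges as $h\to0$, so the usual Combes-Thomas bound [18] is not uniform. We use a weight that is constant near the impurities, as the cutoffs of Ref. [10] are.

**Lemma 1.** *Let $n$ stay bounded, and fix $r>0$ with $nr^3$ small enough. Let $G=(H_h-z)^{-1}$ with $z=i/r^2$. Let $G^L$ be the resolvent with only the impurities within distance $L$ of $Q$. There is $\delta>0$ such that, for any real $U$ and all small $h$,*

$$\mathbb E\|1_QG1_{Q'}\|_2^2\le Ce^{-\delta\operatorname{dist}(Q,Q')},\qquad \mathbb E\|1_Q(G-G^L)\|\le Ce^{-\delta L}.$$

*The bounds persist if impurities are deleted and two are added at prescribed positions.*

*Proof.* Let $w$ be square summable and solve $(H_h-z)w=0$ outside a set $T$. Put $Z=Y\cup T$. Give a bond the length $h$ if both its ends are at distance at least $r$ from $Z$, and length 0 otherwise. Let $d(y)$ be the length of a shortest path from $y$ to $T$. Define

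$$\rho=e^{\gamma\min(d,d_0)},\qquad \gamma=c/r,\qquad v=\rho w,\qquad\theta=\min\big(1,\operatorname{dist}(\cdot,Z)/r\big).$$

The function $\zeta=\theta\rho$ vanishes on $Z$, and $z$ is imaginary. Hence $\operatorname{Re}\langle\zeta^2w,H_0w\rangle=0$. Summation by parts gives

$$\|\nabla(\theta v)\|^2=h^3\sum_{\text{bonds }yy'}(\nabla\zeta)^2\operatorname{Re}\,\overline{w(y)}\,w(y')\le Cr^{-2}\|v\|^2 .$$

Since $\rho=1$ on $T$, we also have $\langle(\rho^2-1)w,(H_h-z)w\rangle=0$. In the imaginary part the potential drops out. Only bonds on which $\rho$ varies contribute, and $\theta=1$ at both ends of these. Therefore

$$r^{-2}\big(\|v\|^2-\|w\|^2\big)=\operatorname{Im}\langle\rho^2w,H_0w\rangle\le C\gamma\|v\|\,\|\nabla(\theta v)\|\le Cc\,r^{-2}\|v\|^2 .$$

For a small absolute constant $c$ this gives $\|v\|^2\le2\|w\|^2$. Letting $d_0\to\infty$,

$$\|1_Qw\|\le\sqrt2\,e^{-\gamma d(Q)}\|w\|,\qquad d(Q)=\min_Qd.\tag{11}$$

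Now follow a shortest path from $Q$ to $T$. A bond of length 0 lies within $2r$ of $T$ or of an impurity. In the first case stop. In the second, skip to the last visit of the path within $2r$ of that impurity, and continue. This produces a chain $Q,y_1,\dots,y_m,T$ of distinct impurities, with successive distances $L_0,\dots,L_m$ such that

$$d(Q)\ge\sum_i(L_i-4r),\qquad\sum_iL_i\ge\operatorname{dist}(Q,T).$$

We use half of each factor $e^{-\gamma L_i}$ for the decay and half for the sum over $y_{i+1}$. Summing over chains,

$$\mathbb E\,e^{-\gamma d(Q)}\le Ce^{-\gamma\operatorname{dist}(Q,T)/2}\sum_{m\ge0}(C_1nr^3)^m .$$

The series converges for small $nr^3$. Deleting impurities removes chains, and adding two changes only the constant.

Apply Eq. (11) to $w=(G-G^L)f$, with $T$ the set of sites farther than $L$ from $Q$. This gives the second bound. With $w=G1_{Q'}f$ and $T=Q'$, it gives exponential decay of $\mathbb E\|W\|$ for $W=1_QG1_{Q'}$.

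It remains to pass to the Hilbert-Schmidt norm. Let $n_Q$ be the number of impurities within distance 1 of $Q$. The conditions $(Gf)(y)=0$ at these sites define a subspace of codimension at most $n_Q$. On it, $Gf$ solves the free equation near $Q$. Interior regularity then gives $\|(H_0+1)\vartheta Gf\|\le C\|f\|$, for a smooth cutoff $\vartheta$ equal to 1 on $Q$.

Expanding $\vartheta Gf$ in the plane waves of a box shows that the singular value of $1_QG$ with index $n_Q+m$ is at most $Cm^{-2/3}$. Summing $\min(\|W\|^2,Cm^{-4/3})$ over $m$ gives $\|W\|_2^2\le n_Q\|W\|^2+C\|W\|^{1/2}$. Hence

$$\mathbb E\|W\|_2^2\le C\,(\mathbb E\|W\|)^{1/2},\tag{12}$$

which proves the first bound. The same argument gives Eq. (12) for a difference of two such blocks. ∎

The next lemma is a lattice version of the counting argument of Ref. [11].

**Lemma 2.** *(i) If $n$ stays bounded, then $\limsup N_h(-q^2)\le Cq^{-3}$ for large $q$. (ii) If $n\to0$ and $q>\alpha\ge0$, then $N_h(-q^2)/n^2\to\frac{2\pi}3R_q^3$, where $g_q(R_q)=q-\alpha$.*

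*Proof.* Keep the impurities in a large box, count the levels, and divide by the volume. By the Birman-Schwinger principle, the number of levels below $-q^2$ is the number of negative eigenvalues of $\Gamma$. Removing one impurity changes this number by at most one.

Link impurities closer than $\lambda\ge1/q$, and remove all clusters with three or more members. The removed density is $O(n^3\lambda^6)$. The entries of $\Gamma$ between the remaining clusters have row sums at most $Ce^{-cq\lambda}/\lambda$. Up to an error of that norm, $\Gamma$ is block diagonal. The blocks of $4\pi\Gamma$ have limiting eigenvalues $q-\alpha$ for single impurities and $q-\alpha\pm g_q(R)$ for pairs.

For (ii), a negative eigenvalue thus corresponds to a pair with $R<R_q$. Such pairs have density $\frac{2\pi}3n^2R_q^3(1+o(1))$. We let $\lambda\to\infty$ last. For (i), remove the pairs too and take $\lambda=C_0/q$ with $C_0$ large. The remaining matrix is positive, and the removed density is $O(q^{-3})$. ∎

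*Proof of Theorem 1.* Take $\ell=\lfloor x^{-1/3}\rfloor$, so that $n\to1$ and $\alpha=\xi$. Declare a site occupied when its cell contains a point of a Poisson set, whose intensity tends to 1 and is chosen to give probability $x$. We couple these sets to the unit density set $Y$ by thinning. The coupling is invariant under integer translations.

Let $G_Y=(H_Y-z)^{-1}$. For each $L$, Eq. (8) shows that $G^L$ converges in norm, in probability. By the core property, its limit tends strongly to $G_Y$ as $L\to\infty$. The second bound of Lemma 1 then gives $\mathbb E\|1_Q(G-G_Y)\|\to0$. Eq. (12) and the first bound, which controls the sum over $Q'$, yield

$$\|G-G_Y\|_\tau\to0,\qquad\|[X,G]-K\|_\tau\to0,\qquad K=[X,G_Y].$$

Functions $f_1,f_2\in C_0(\mathbb R)$ are uniform limits of polynomials in $(E-z)^{-1}$ and its conjugate. It follows that $f_1(H_h)[X,G]f_2(H_h)$ converges in $\|\cdot\|_\tau$ to $f_1(H_Y)Kf_2(H_Y)$. Since $[X,G]=-iGjG$,

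$$\|f_1(H_h)[X,G]f_2(H_h)\|_\tau^2=\int\frac{|f_1(E)f_2(E')|^2}{|E-z|^2\,|E'-z|^2}\,dM_h .$$

Hence $M_h$ converges vaguely to the measure $M_Y$ defined by the same formula with $H_Y$ and $K$. The density of states converges in the same way, and by Lemma 2(i) no states escape to $-\infty$.

To impose a sharp Fermi level, we check that a fixed $E$ is almost surely not an eigenvalue of $H_Y$. Otherwise, by ergodicity, it is one almost surely. Its eigenfunction $\psi$ is analytic off $Y$, so $\psi(y)\ne0$ for almost every $y$.

Let $\phi$ be an eigenfunction of $H_{Y\cup\{y\}}$ with the same energy. Green's formula, extended to $\phi$ by the core property, gives $\overline{\psi(y)}\,c_y(\phi)=0$. By the Mecke formula for Poisson sets, almost surely every eigenfunction of $H_Y$ at energy $E$ then has $c_y=0$ at all $y\in Y$. It is a square integrable solution of the free equation and must vanish, a contradiction.

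Thus $N_h$ converges to a continuous function $N_Y$, and $M_Y$ gives no weight to lines of fixed $E$ or $E'$. The minority sector has no negative spectrum and converges to the free gas, whose measure $M$ lies on $E=E'$. The Fermi level therefore stays bounded, and its limit points solve

$$N_Y(\mu)+\max(\mu,0)^{3/2}/6\pi^2=\nu .$$

Two solutions enclose no states and give the same spectrum. The integrand of Eq. (2) is bounded and compactly supported, and its discontinuities are $M_Y$-null. The integral converges, and its limit defines $F_{\xi,\nu}$.

Finally, suppose that $F_{\xi,\nu}=0$. Then $K$ commutes with $P=1_{H_Y\le\mu}$. So, almost surely, $\langle K^*\phi',P\phi\rangle=\langle P\phi',K\phi\rangle$ for compactly supported $\phi,\phi'$. Condition on the event of positive probability that a ball of radius $L$ contains exactly two impurities, within $1/L$ of prescribed positions. Lemma 1 holds uniformly under this conditioning. As $L\to\infty$, the identity therefore passes to any isolated pair with no level at $\mu$. But a close pair has its bonding level below $\mu$, and by Eq. (5) it absorbs at arbitrarily high frequency. This is a contradiction. ∎

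*Proof of Theorem 2.* We bound the absorption from below by that of isolated pairs, and then show that the sum rule leaves room for nothing else.

Take $\ell=\lfloor R_*\rfloor$. Then $n\to0$, and the hole density is $\frac{2\pi}3n^2(1+o(1))$. By Lemma 2(ii), the Fermi level tends to the bonding energy $\mu<-\alpha^2$ of a pair with $R=1$. The minority sector is empty.

Let $f_1,f_2\ge0$ be smooth, with compact supports in $(-\infty,\mu)$ and $(\mu,\infty)$ respectively. Put $T_h=[X,f_1(H_h)]$. Then

$$\|f_2(H_h)T_h\|_\tau^2=\int\frac{f_1(E)^2f_2(E')^2}{(E'-E)^2}\,dM_h .\tag{13}$$

Choose a bounded, smooth, non-increasing $f$ that vanishes above $\mu$ and has $f'<0$ on the support of $f_1$. For all $E$ and $E'$,

$$\left(\frac{f_1(E)-f_1(E')}{E-E'}\right)^2\le C\,\frac{f(E)-f(E')}{E'-E}.$$

Eq. (3) and Lemma 2(ii) give $\|T_h\|_\tau^2\le Cn^2$.

Fix $L>2$. Call a pair isolated if $R<1$ and no other impurity lies within $3L$ of its midpoint. Attach to it the normalized restriction $\phi$ of its bonding state $\psi$ to the ball of radius $L$. These vectors are orthonormal. For any covariant operator $T$, Bessel's inequality gives

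$$\|T\|_\tau^2\ge\frac{n^2}2\int_{R<1}d^3R\;\mathbb E_{\mathbf R}\big[1_{\rm isolated}\|T\phi\|^2\big].\tag{14}$$

Here $\mathbb E_{\mathbf R}$ is the average with the pair imposed, and the integral stands for its lattice Riemann sum.

Since $n\to0$, the probability of another impurity within any fixed distance tends to zero. By Lemma 1 and Eq. (8), the resolvent converges strongly, in probability, to that of the zero-range pair $H_{\mathbf R}$. Hence the matrix elements of $T_h$ between compactly supported functions converge. Moreover, Eq. (14) with $T=T_h$ bounds $T_h\phi$ in mean square over $\mathbf R$ and the disorder. So $T_h\phi$ converges weakly in that Hilbert space to $[X,f_1(H_{\mathbf R})]\phi$.

Only the bonding level of $H_{\mathbf R}$ can lie below $\mu$, and $f_1f_2=0$. Thus $f_2(H_h)T_h\phi$ converges weakly to

$$f_1(-\kappa^2)\,\langle\psi,\phi\rangle\,f_2(H_{\mathbf R})X\psi .$$

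Apply Eq. (14) to $f_2(H_h)T_h$, use weak lower semicontinuity of the norm, and let $L\to\infty$. This gives

$$\liminf\frac1{n^2}\int\frac{f_1^2f_2^2}{(E'-E)^2}\,dM_h\ge\frac12\int_{R<1}d^3R\;f_1(-\kappa^2)^2\,\|f_2(H_{\mathbf R})X\psi\|^2 .$$

The functions $f_1$ and $f_2$ are arbitrary. On the quadrant $E<\mu<E'$, every vague limit point of $M_h/n^2$ therefore dominates the measure of the pairs. Dividing by the hole density, we obtain for every continuous $\varphi\ge0$

$$\liminf\frac1{\bar p}\int\varphi(R_*^2\omega)\,\Sigma(d\omega)\ge3\int_0^1R^2\,dR\int\varphi\,d\Sigma_R .$$

By Eq. (10) the measure on the right has mass 1. By Eq. (4) the measures on the left have mass at most $1-D/\bar p$. This forces weak convergence and $D/\bar p\to0$. ∎

We now draw the consequences for the shift, returning to the original units. At resonance, $s=e^{-s}\approx0.5671$ for every $R$, and Eq. (7) contains no parameter. In the sense of weak convergence,

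$$\sigma(\omega)\simeq\sigma_0\,p\,R_*^2\,\Phi(\omega R_*^2),\qquad \Phi(w)=\frac{8s}{\pi(1+s)\,w^{5/2}}\int_0^{\sqrt{w-s^2}}\frac{u\,B(u)\,du}{(u^2+s^2)^{3/2}} .\tag{15}$$

The function $\Phi$ vanishes below $s^2$, rises as $(w-s^2)^{5/2}$, and decays as $w^{-3/2}$. It is positive above $s^2$, so all quantiles of the spectrum converge. We have proved the following.

**Corollary 1.** *In the limit of Theorem 2 with $\alpha=0$, the frequency below which any fixed fraction $\eta\in(0,1)$ of the weight lies is*

$$\omega_\eta=w_\eta\,(2\pi)^{2/3}\,t\,(x^2/p)^{2/3}\,(1+o(1)),\tag{16}$$

*where $w_\eta$ is the corresponding quantile of $\Phi$.*

The entire band thus shifts to the red as $p^{-2/3}$ at fixed $x$, and to the blue as $x^{2/3}$ at fixed $p/x$. Its edge is at $1.095\,t\,(x^2/p)^{2/3}$. By Eq. (10), the harmonic mean frequency of the limiting spectrum is $8.25\,t\,(x^2/p)^{2/3}$. The mechanism is simple. Holes fill the closest pairs first, and $R_*$ is the size of the largest occupied pair. Adding holes occupies wider pairs, which bind less strongly. Adding Mn creates close pairs at the rate $x^2$.

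The direction of the shift survives a finite binding energy. For $a>0$ the limiting line shape is $3R_*^{-3}\int_0^{R_*}R^2\Sigma_R\,dR$ with $\alpha=1/a$. At fixed $a$ it depends on $p$ and $x$ only through $p/x^2$.

**Corollary 2.** *For every $a>0$, the continuum edge and the harmonic mean frequency of this line shape decrease strictly with $p/x^2$. As $R_*/a\to\infty$, the line shape tends to $\frac8{3\pi}E_b^{1/2}(\omega-E_b)^{3/2}/\omega^3$, with $E_b=a^{-2}$.*

*Proof.* The edge is $\kappa(R_*)^2$. From $\kappa-\alpha=e^{-\kappa R}/R$, the quantity $\kappa$ decreases with $R$, while $s$ increases. In the last fraction of Eq. (10) the denominator decreases with $s$. The numerator has derivative $6s+(6-4s-s^2)e^{-s}$, which is positive because $e^s\ge1+s$. Hence $\int\omega^{-1}d\Sigma_R$ increases with $R$, and so does its average over $R<R_*$.

When $\alpha R\to\infty$ at fixed $\omega/E_b$, we have $\kappa/\alpha\to1$, $A/\alpha\to1$ and $B/u^3\to1$. The density (5) tends to the stated function. That function has mass 1, so no other weight remains. ∎

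The end point is Lucovsky's line shape [12]. Its maximum is at $2E_b$, or 220 meV for the Mn acceptor. Note that for $R_*\gg a$ the harmonic mean is dominated by the weak low frequency line (6), not by this maximum.

How far can these laws be carried toward real samples? Their signs agree with the red shift seen when compensation is reduced [4] and with the blue shift seen across optimized samples [3]. At $x=0.05$, Ref. [5] finds that the peak moves from $0.35t$ to $0.2t$ between its most compensated case, which we read as $p/x\approx1/2$, and $p/x=1$. The ratio is 1.75, against $2^{2/3}=1.59$ from Eq. (16).

The absolute scale is less accurate. A rough hand evaluation of Eq. (15) places the maximum near $w=1.1$, which would give $0.8t$ and $0.5t$ in these two cases. This is too large by more than a factor of two. There $R_*$ is below 1.5 lattice spacings and $p/x$ is not small, so the hypotheses of Theorem 2 are not met. For $p/x$ of order one, Theorem 1 fixes the scaling with $x$, but we have not determined how $F_{\xi,\nu}$ varies with $\nu$. We also prove nothing about the mobility edge, and the model omits Coulomb interactions and the full valence band structure.

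In summary, near the binding threshold the optical conductivity of the dilute V-J model has a universal limit at every hole filling, with frequency scale $tx^{2/3}$. For strong compensation this limit is given by Eqs. (5)–(7) and carries the whole sum rule. The red shift previously observed on finite lattices is then an exact law, in which the band position depends on $p/x^2$ alone. The same law gives a blue shift with Mn concentration at fixed compensation.

---

[1] K. S. Burch et al., Phys. Rev. Lett. **97**, 087208 (2006).

[2] J. Sinova et al., Phys. Rev. B **66**, 041202 (2002).

[3] T. Jungwirth et al., Phys. Rev. Lett. **105**, 227201 (2010).

[4] B. C. Chapler et al., Phys. Rev. B **87**, 205314 (2013).

[5] G. Bouzerar and R. Bouzerar, *Optical conductivity of Mn doped GaAs*, arXiv:1004.4446.

[6] C. P. Moca, G. Zaránd and M. Berciu, Phys. Rev. B **80**, 165202 (2009).

[7] S.-R. E. Yang et al., Phys. Rev. B **67**, 045205 (2003); T. Jungwirth et al., Phys. Rev. B **76**, 125206 (2007).

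[8] H. Gao et al., arXiv:1502.05705.

[9] I. M. Lifshitz, Adv. Phys. **13**, 483 (1964).

[10] M. Kaminaga, T. Mine and F. Nakano, Ann. Henri Poincaré **21**, 405 (2020); arXiv:1906.00206.

[11] M. Kaminaga, T. Mine and F. Nakano, arXiv:2406.02256.

[12] G. Lucovsky, Solid State Commun. **3**, 299 (1965).

[13] Yu. N. Demkov and V. N. Ostrovskii, *Zero-Range Potentials and Their Applications in Atomic Physics* (Plenum, 1988); S. V. Borzunov et al., Phys. Rev. A **88**, 033410 (2013).

[14] A. Klein, O. Lenoble and P. Müller, Ann. Math. **166**, 549 (2007).

[15] F. Delyon and B. Souillard, Commun. Math. Phys. **94**, 289 (1984).

[16] E. Michta and G. Slade, ALEA Lat. Am. J. Probab. Math. Stat. **19**, 957 (2022).

[17] S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics*, 2nd ed. (AMS Chelsea, 2005), Ch. II.1.

[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
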